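\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prp}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\bh}{\hat\beta}
\newcommand{\ph}{\hat p}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Admissible Minimax Estimation and Prediction for a Linear Model with Gaussian Random Design Using Stein's Harmonic Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study normal linear regression with $n$ observations and $p\ge3$ predictors drawn from a normal distribution. Least squares has been known since Stein (1960) to be inadmissible here, but to our knowledge no admissible improvement has been exhibited. We give one when the covariance matrix of the predictors is known and the error variance is known or has a known positive lower bound. The posterior mean under Stein's harmonic prior has strictly smaller out-of-sample risk than least squares at every parameter value whenever $n\ge p+2$, and it is admissible whenever $n\ge p+4$. For known variance, the Bayesian predictive density under the same prior dominates that under the uniform prior in Kullback--Leibler risk for all $n\ge p$, and it is admissible for $n\ge p+2$. The estimator does not dominate least squares conditionally on the design. The proofs rest on inequalities for spherical means of the logarithm of a Newtonian potential.
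\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be an $n\times p$ matrix of independent standard normal variables, where $n\ge p\ge3$, and let
\[
Y\mid X\sim \N_n(X\beta,\sigma^2I_n)
\]
for an unknown $\beta\in\R^p$. Both $X$ and $Y$ are observed. We write $S=X'X$, $D=S^{-1}$ and $\bh=DX'Y$, so that $\bh\mid X\sim\N_p(\beta,\sigma^2D)$. An estimator $\delta$ is judged by
\[
R((\beta,\sigma),\delta)=E\big[\,|\delta(X,Y)-\beta|^2\big]/\sigma^2,
\]
where the expectation is over both $X$ and $Y$. This is the standardized excess error in predicting the response at a new random design point. The least squares estimator $\bh$ has constant risk $p/(n-p-1)$ if $n\ge p+2$, and infinite risk otherwise. Centered normal predictors with any known nonsingular covariance matrix reduce to this model by a linear transformation. We suppose that $\sigma$ is known, or at least that a positive lower bound for it is known. After rescaling, this means $\sigma=1$ or $\sigma\ge1$.

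When $\sigma=1$ we also treat density prediction. Let $(Z,W)$ be an independent sample of size $k\ge1$ from the same model, with design $Z$ and response $W$. A predictive density $\ph(\cdot\,;X,Y,Z)$ for $W$ is judged by
\[
R_{\KL}(\beta,\ph)=E\Big[\log\frac{\N_k(W\mid Z\beta,I_k)}{\ph(W;X,Y,Z)}\Big].
\]
The benchmark is the Bayesian predictive density $\ph_U=\N_k(Z\bh,I_k+ZDZ')$ under the uniform prior.

For both problems we use the harmonic prior
\begin{equation}
G(\beta)=|\beta|^{2-p}=c_p\int_0^\infty \N_p(\beta\mid0,AI_p)\,dA,
\label{eq:prior}
\end{equation}
where $c_p>0$ is a constant. Let $\delta_H$ and $\ph_H$ be the posterior mean and the Bayesian predictive density under $G$, both computed with $\sigma=1$. Section~\ref{sec:main} shows that they dominate $\bh$ and $\ph_U$ and that they are admissible.

The difficulty is that the risk is averaged over the design. For a fixed design, Bayesian minimax rules are usually obtained by adapting the prior to $S$; see Strawderman (1978) and Maruyama and Strawderman (2005) for estimation and George and Xu (2008) for prediction. When $X$ is random, such a prior depends on the data, and admissibility given $X$ does not imply admissibility. This is the ancillarity paradox of Brown (1990). A prior chosen before $X$ is seen, on the other hand, has to face arbitrarily ill-conditioned designs. For those designs $\delta_H$ is worse than $\bh$ at some $\beta$ (Section~\ref{sec:size}). Hence the usual proof, which shows that an unbiased estimate of the risk difference is nonpositive, cannot work.

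Stein (1960) proved that least squares is inadmissible with three or more random normal predictors. Explicit dominating estimators were given by Baranchik (1973) and Takada (1979). Generalized Bayes minimax estimators are the subject of a technical report by Lin and Bodo (1973), whose text we have not been able to consult. Brown (1990) took the model with known predictor covariance as his basic case and showed that even the least squares intercept is inadmissible. We know of no proof in this literature that a dominating estimator is admissible. Stein, Baranchik and Takada allow the predictor covariance and the error variance to be entirely unknown, and we do not settle that version of the problem.

When $D$ is a fixed multiple of the identity, $\delta_H$ is minimax by Stein (1981) and admissible by Brown (1971). The corresponding results for $\ph_H$ are due to Komaki (2001), George, Liang and Xu (2006) and Brown, George and Xu (2008). For unequal variances, Morris and Lysy (2012) and Maruyama, Brown and George (2022) study risks averaged over a normal distribution for $\beta$, whereas our results hold at each fixed $\beta$. The closest work on prediction is Kobayashi and Komaki (2008), who treat rotation invariant random designs. Their priors are rescaled by the observed design, or by the observed and future designs, so their results do not give admissibility for the averaged risk.

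\section{Bayesian Estimators and Predictive Densities}
\label{sec:bayes}

This section gives the form of the two procedures and reduces both risk comparisons to properties of one function of $D$. For a prior density $\pi$, put
\[
m_\pi(x;D)=\int\N_p(x\mid\beta,D)\pi(\beta)\,d\beta,\qquad
\delta_\pi(x;D)=x+D\nabla\log m_\pi(x;D),
\]
and write $m=m_G$. Let $D_+=(S+Z'Z)^{-1}$, and let $\bh_+=D_+(X'Y+Z'W)$ be the least squares estimator from the pooled sample. The first proposition is standard; for its second formula, see Kobayashi and Komaki (2008).

\begin{prp}
\label{prp:form}
The procedures $\delta_H$ and $\ph_H$ satisfy
\[
\delta_H=\delta_G(\bh;D)=
\frac{\int_0^\infty(S+A^{-1}I_p)^{-1}X'Y\;\N_p(\bh\mid0,D+AI_p)\,dA}
{\int_0^\infty\N_p(\bh\mid0,D+AI_p)\,dA},
\qquad
\frac{\ph_H(W)}{\ph_U(W)}=\frac{m(\bh_+;D_+)}{m(\bh;D)}.
\]
\end{prp}

Thus $\delta_H$ is an average of ordinary ridge estimators. It has no tuning parameter and needs only one-dimensional integration.

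Fix $r=|\beta|$ and $\sigma\ge1$. Throughout, $d\theta$ is the uniform probability measure on the unit sphere of $\R^p$, and $z\sim\N_p(0,I_p)$. For positive definite $D$, define
\begin{equation}
\varphi(D)=\int E_z\big[\log m(r\theta+\sigma D^{1/2}z;D)\big]\,d\theta,
\qquad H=H(D)=2\,\nabla\varphi(D)\,D.
\label{eq:phi}
\end{equation}
Here $\nabla\varphi$ is the symmetric matrix for which $d\varphi=\tr(\nabla\varphi\,dD)$.

\begin{prp}
\label{prp:risk}
\begin{itemize}
\item[\rm(i)] If $n\ge p+2$, then
\[
R((\beta,\sigma),\delta_H)-R((\beta,\sigma),\bh)\le\frac{2}{1+\sigma^2}\,E[\tr(HD)],
\]
with equality when $\sigma=1$.
\item[\rm(ii)] If $\sigma=1$, then
\[
R_{\KL}(\beta,\ph_H)-R_{\KL}(\beta,\ph_U)=E[\varphi(D)]-E[\varphi(D_+)].
\]
\end{itemize}
All these expectations are finite.
\end{prp}

The matrices $D^{-1}$ and $D_+^{-1}$ are Wishart with $n$ and $n+k$ degrees of freedom. By part (ii), dominance of $\ph_H$ therefore amounts to the monotonicity of an expected log marginal density in the degrees of freedom. Kato (2009) and Hamura and Kubokawa (2020) use a reduction of this kind for a chi-squared variable and complete it by comparing quantiles. For a Wishart matrix we use potential theory instead.

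\section{Dominance and Admissibility}
\label{sec:main}

We begin with estimation. The dominance statement covers every sample size at which least squares has finite risk.

\begin{thm}
\label{thm:est}
Let $p\ge3$.
\begin{itemize}
\item[\rm(i)] If $n\ge p+2$, then
\[
R((\beta,\sigma),\delta_H)<R((\beta,\sigma),\bh)=\frac{p}{n-p-1}
\]
for all $\beta\in\R^p$ and $\sigma\ge1$, and $\delta_H$ is minimax.
\item[\rm(ii)] If $n\ge p+4$, then $\delta_H$ is admissible among all estimators based on $(X,Y)$.
\end{itemize}
Minimaxity and admissibility hold both in the model $\sigma=1$ and in the model $\sigma\ge1$.
\end{thm}

The proof of part (i) has two steps. First, $\tr H<0$ for every $D$. The risk difference involves $\tr(HD)$ rather than $\tr H$, and the second step links the two by the inequality
\begin{equation}
(n-2)\,E[\tr(HD)]\le E[(1+\tr D)\tr H].
\label{eq:wishart}
\end{equation}

Theorem~\ref{thm:est} also applies to the intercept problem of Brown (1990). Let $Y_i=\alpha+x_i'\beta+e_i$ for $i=1,\dots,n+1$, with independent $x_i\sim\N_p(0,I_p)$ and $e_i\sim\N(0,\sigma^2)$. Compute $\bh$ and $\delta_H$ from the centered data. The least squares intercept is $\bar Y-\bar x'\bh$. The posterior mean of $\alpha$ under $G(\beta)\,d\alpha\,d\beta$, with $\sigma=1$, is $\hat\alpha_H=\bar Y-\bar x'\delta_H$.

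\begin{cor}
\label{cor:intercept}
If $p\ge3$ and $n\ge p+2$, then $\hat\alpha_H$ has strictly smaller mean squared error than the least squares intercept for all $\alpha$, $\beta$ and $\sigma\ge1$. If $n\ge p+4$, it is admissible among the estimators that are equivariant under the addition of a constant to all responses.
\end{cor}

We now turn to density prediction.

\begin{thm}
\label{thm:pred}
Let $p\ge3$, $k\ge1$ and $\sigma=1$.
\begin{itemize}
\item[\rm(i)] If $n\ge p$, then $R_{\KL}(\beta,\ph_H)<R_{\KL}(\beta,\ph_U)$ for all $\beta\in\R^p$, and $\ph_H$ is minimax.
\item[\rm(ii)] If $n\ge p+2$, then $\ph_H$ is admissible among all predictive densities.
\end{itemize}
\end{thm}

A single future observation is allowed, and the same prior serves for all $n$ and $k$. The main tool is Lemma~\ref{lem:stretch}, which says that a randomly oriented linear expansion of a normal distribution lowers, on average, each spherical mean of the logarithm of its potential. We leave open the admissibility of $\delta_H$ for $n\in\{p+2,p+3\}$ and that of $\ph_H$ for $n\in\{p,p+1\}$.

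\section{Size of the Improvement}
\label{sec:size}

In this section $\sigma=1$. At the origin, (\ref{eq:wishart}) gives an explicit bound.

\begin{prp}
\label{prp:origin}
If $p\ge3$ and $n\ge p+2$, then
\[
\frac{R((0,1),\delta_H)}{R((0,1),\bh)}\le\frac{2n-p-2}{p(n-2)}<\frac2p.
\]
\end{prp}

The bound equals $0.6$ for $(p,n)=(3,7)$ and $0.325$ for $(p,n)=(5,10)$. For comparison, $2/p$ is the risk ratio of the James--Stein estimator at the origin in an orthogonal design.

The average over the design is essential. Fix $D$ and a unit vector $\theta$, and let $\beta=r\theta$ with $r\to\infty$. Since $m(x;D)$ and its derivatives behave like those of $G(x)$ at infinity, formula (\ref{eq:sure}) below gives
\[
r^2\,E\big[|\delta_H-\beta|^2-|\bh-\beta|^2\,\big|\,X\big]\to(p-2)\{(p+2)\,\theta'D^2\theta-2\tr D^2\}.
\]
The limit is positive when $\theta$ is an eigenvector whose eigenvalue is large relative to the others. Such designs have positive probability for every $n$. This remark is not used in the proofs.

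\section{Appendix}

Section~\ref{sec:lemmas} contains six lemmas, and Section~\ref{sec:proofs} derives the results above from them. We write $\Delta$ for the Laplacian, $\|\cdot\|$ for the operator norm, and $C$ for constants depending only on $p$. Each diagonal entry of $D=S^{-1}$ is the reciprocal of a $\chi^2(n-p+1)$ variable, so
\begin{equation}
E[(\tr D)^a]<\infty\quad\text{for }0<a<(n-p+1)/2.
\label{eq:moments}
\end{equation}

\subsection{Lemmas}
\label{sec:lemmas}

The first lemma records standard consequences of the heat equation and of the identity of Stein (1981).

\begin{lem}
\label{lem:basic}
Let $\pi$ be either $G$ or a nonzero, nonnegative integrable function with compact support. Let $D$ be positive definite, $x\sim\N_p(\beta,\sigma^2D)$ and $s=\nabla\log m_\pi(x;D)$. Then $\psi_\pi(\beta,D)=E[\log m_\pi(x;D)]$ is smooth, and
\begin{equation}
2\nabla_D\psi_\pi=E[(1+\sigma^2)\nabla s+ss'].
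\label{eq:grad}
\end{equation}
For every matrix $L$ with $p$ columns,
\begin{equation}
E|L(\delta_\pi-\beta)|^2-E|L(x-\beta)|^2=\tr\big(LD\,E[2\sigma^2\nabla s+ss']\,DL'\big).
\label{eq:sure}
\end{equation}
Moreover, $\nabla s\succeq-D^{-1}$, and
\begin{equation}
(|x|^2+\tr D)^{1-p/2}\le m(x;D)\le C\|D^{-1}\|^{p/2-1}.
\label{eq:mbounds}
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:prior}),
\begin{equation}
m(x;D)=c_p\int_0^\infty\N_p(x\mid0,D+AI_p)\,dA.
\label{eq:mixture}
\end{equation}
The integrand is at most $(\|D^{-1}\|^{-1}+A)^{-p/2}$, which gives the upper bound in (\ref{eq:mbounds}). The lower bound is Jensen's inequality applied to $m(x;D)=E_z[(|x+D^{1/2}z|^2)^{1-p/2}]$.

Any derivative of $m_\pi$ in $(x,D)$, divided by $m_\pi$, is bounded by a polynomial in $|x|$, locally uniformly in $D$. For $\pi=G$ this follows from (\ref{eq:mixture}) and $\|(D+AI_p)^{-1}\|\le\|D^{-1}\|$. Otherwise it follows from compactness of the support. Hence $\log m_\pi$ and all its derivatives have polynomial growth, and we may differentiate under the expectation and integrate by parts.

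The heat equation gives $2\nabla_D\log m_\pi=\nabla s+ss'$. Differentiating the density of $x$ adds $\sigma^2E[\nabla s]$, which proves (\ref{eq:grad}). Formula (\ref{eq:sure}) follows from $\delta_\pi=x+Ds$ and $E[(x-\beta)s']=\sigma^2DE[\nabla s]$. Finally, $D+D(\nabla s)D$ is a posterior covariance matrix, so $\nabla s\succeq-D^{-1}$.
\end{proof}

For a nondegenerate normal distribution $\ell$ on $\R^p$, with arbitrary mean, define
\[
U_\ell(y)=\int G(y-v)\,\ell(dv),\qquad
u_\ell(y)=\log\frac{U_\ell(y)}{G(y)}\ \ (y\ne0),\qquad
J_r(\ell)=\int\log U_\ell(r\theta)\,d\theta.
\]
Since $m(r\theta+\epsilon;D)=U_\ell(-r\theta)$ for $\ell=\N_p(\epsilon,D)$, we have
\begin{equation}
\varphi(D)=E_z[J_r(\ell_z)],\qquad \ell_z=\N_p(\sigma D^{1/2}z,D).
\label{eq:phiJ}
\end{equation}
For a positive definite matrix $M$, let $M\ell$ be the image of $\ell$ under $v\mapsto Mv$, and let $\gamma_M=\int G(M\theta)\,d\theta$. We use Newton's theorem that the potential of an ellipsoidal homeoid is constant on the closed solid ellipsoid (Kellogg (1929)). In our notation, it states that for $r>0$,
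\begin{equation}
\int G(rM\theta-x)\,d\theta=r^{2-p}\gamma_M\quad\text{whenever }|M^{-1}x|\le r.
\label{eq:newton}
\end{equation}

\begin{lem}
\label{lem:potential}
Let $g_\ell(r)=\int u_\ell(r\theta)\,d\theta$ for $r>0$.
\begin{itemize}
\item[\rm(i)] $g_\ell'(r)>0$ for all $r>0$.
\item[\rm(ii)] If $M\succeq I_p$ and $M\ne I_p$, then
\[
g_\ell(r)<\frac1{\gamma_M}\int u_\ell(rM\theta)\,G(M\theta)\,d\theta.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $F=Gu_\ell$. Away from the origin $\Delta G=0$, and $\Delta U_\ell<0$ everywhere because $\ell$ has a positive density. Therefore
\begin{equation}
\Delta F=G\Big(\frac{\Delta U_\ell}{U_\ell}-|\nabla u_\ell|^2\Big)<0\quad\text{on }\R^p\setminus\{0\}.
\label{eq:super}
\end{equation}
Also $U_\ell(y)/G(y)\to1$ as $|y|\to\infty$, so $u_\ell$, $F$ and $g_\ell$ vanish at infinity.

For part (i), the spherical mean of $F$ is $r^{2-p}g_\ell(r)$. By (\ref{eq:super}), its Laplacian
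\[
r^{2-p}\Big\{g_\ell''+\frac{3-p}{r}\,g_\ell'\Big\}
\]
is negative. Thus $r^{3-p}g_\ell'(r)$ is strictly decreasing. If it were nonpositive at some point, then $g_\ell'(r)\le-cr^{p-3}$ for some $c>0$ and all large $r$. This would force $g_\ell(r)\to-\infty$, a contradiction.

For part (ii), let $h$ be the harmonic function on $\{|y|>r\}$ that equals $F$ on the sphere $\{|y|=r\}$ and vanishes at infinity. By (\ref{eq:super}) and the strong minimum principle, $F>h$ on $\{|y|>r\}$. The boundary values are smooth, so $h$ is a single-layer potential:
\[
h(y)=\int G(y-x)\,\nu(dx),\qquad |y|\ge r,
\]
for a signed measure $\nu$ with smooth density on the sphere. Let $\nu_0$ be its total mass. Since $M\succeq I_p$, formula (\ref{eq:newton}) applies to every $x$ on this sphere, both for $M$ and for $I_p$. Hence
\[
\int h(rM\theta)\,d\theta=r^{2-p}\gamma_M\nu_0=\gamma_M\int h(r\theta)\,d\theta=\gamma_Mr^{2-p}g_\ell(r).
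\]
Now $|M\theta|>1$ for almost every $\theta$. The left-hand side is therefore strictly smaller than
\[
\int F(rM\theta)\,d\theta=r^{2-p}\int G(M\theta)\,u_\ell(rM\theta)\,d\theta.\qedhere
\]
\end{proof}

\begin{lem}
\label{lem:stretch}
Let $M\succeq I_p$ and $M\ne I_p$. Let $Q$ be uniformly distributed on the orthogonal group, and put $M_Q=QMQ'$. Then
\[
E_Q[J_r(M_Q\ell)]<J_r(\ell)\quad\text{for all }r\ge0.
\]
Consequently, $E_Q[\varphi(M_QDM_Q)]<\varphi(D)$ for every positive definite $D$.
\end{lem}

\begin{proof}
By homogeneity and rotation invariance of $G$,
\begin{equation}
E_Q[G(M_Qx)]=\gamma_MG(x),\qquad x\ne0.
\label{eq:average}
\end{equation}
For $r=0$, Jensen's inequality and (\ref{eq:average}) give $E_Q[J_0(M_Q\ell)]\le\log\gamma_M+J_0(\ell)$, and $\gamma_M<1$.

Let $r>0$. Apply part (ii) of Lemma~\ref{lem:potential} to the distribution $M_Q\ell$ and the matrix $M_Q$. Since $\gamma_{M_Q}=\gamma_M$, we obtain
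\[
E_Q[g_{M_Q\ell}(r)]<\int E_Q\Big[\frac{G(M_Q\theta)}{\gamma_M}
\log\frac{\int G(M_Q(r\theta-v))\,\ell(dv)}{r^{2-p}\,G(M_Q\theta)}\Big]d\theta.
\]
For fixed $\theta$, the weight $G(M_Q\theta)/\gamma_M$ has mean one by (\ref{eq:average}). Jensen's inequality with this weight, followed by (\ref{eq:average}), bounds the inner expectation by
\[
\log\frac{\int E_Q[G(M_Q(r\theta-v))]\,\ell(dv)}{\gamma_M\,r^{2-p}}=u_\ell(r\theta).
\]
Thus $E_Q[g_{M_Q\ell}(r)]<g_\ell(r)$. This is the first claim, because $J_r(\ell)=g_\ell(r)+(2-p)\log r$.

The second claim follows from (\ref{eq:phiJ}). Indeed, $M_Q\ell_z$ has covariance $M_QDM_Q$, and its mean is distributed as $\N_p(0,\sigma^2M_QDM_Q)$.
\end{proof}

\begin{lem}
\label{lem:H}
The matrix $H$ in (\ref{eq:phi}) is symmetric and satisfies $\tr H<0$ and $\|H\|\le p(1+\sigma^2)$. If $r=0$, then $\tr H=-(p-2)$.
\end{lem}

\begin{proof}
We have $\varphi(QDQ')=\varphi(D)$ for every orthogonal $Q$. Differentiating in $Q$ shows that $\nabla\varphi$ commutes with $D$. Hence $H=2D^{1/2}(\nabla\varphi)D^{1/2}$ is symmetric.

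Next, $\tr H$ is the derivative of $\varphi(\lambda^2D)$ at $\lambda=1$. Replacing $D$ by $\lambda^2D$ replaces $\ell_z$ by its dilate $\lambda\ell_z$, and $U_{\lambda\ell}(y)=\lambda^{2-p}U_\ell(y/\lambda)$. For $r=0$ this gives $\varphi(\lambda^2D)=\varphi(D)-(p-2)\log\lambda$. For $r>0$ it gives
\[
\varphi(\lambda^2D)=(2-p)\log r+E_z[g_{\ell_z}(r/\lambda)].
\]
The growth bound in the proof of Lemma~\ref{lem:basic} allows differentiation under $E_z$. Thus $\tr H=-rE_z[g_{\ell_z}'(r)]<0$ by part (i) of Lemma~\ref{lem:potential}.

Finally, (\ref{eq:grad}) and $\nabla s\succeq-D^{-1}$ imply $H\succeq-(1+\sigma^2)I_p$. Together with $\tr H<0$, this gives the bound on $\|H\|$.
\end{proof}

The next lemma combines the superharmonicity of $G$ with an integration by parts for the Wishart distribution, in the manner of Stein and of Haff (1979).

\begin{lem}
\label{lem:wishart}
If $n\ge p+2$, then (\ref{eq:wishart}) holds.
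\end{lem}

\begin{proof}
For an invertible $p\times p$ matrix $T$, put $D=TT'$, $S=D^{-1}$ and $f(T)=\varphi(D)$. With $e_1,\dots,e_p$ the standard basis, define the derivatives
\[
\mathcal L_{ij}f(T)=\frac{d}{dt}\Big|_{t=0}f((I_p+te_ie_j')T).
\]
Then $\mathcal L_{ij}D=e_ie_j'D+De_je_i'$, and so $\mathcal L_{ij}f=H_{ij}$.

\emph{Step 1: a pointwise inequality.}
Let $\tilde z$ be an independent copy of $z$, and put $v=T(\sigma z+\tilde z)$. For $b\in\R^p$ and small $a\in\R^p$,
\[
f((I_p+ab')T)=\int E_z\Big[\log E_{\tilde z}\big[G(r\theta+v+(b'v)a)\big]\Big]d\theta.
\]
Since $G$ is superharmonic, the mean of $G(r\theta+v+(b'v)a)$ over a sphere $\{|a|=t\}$ is at most $G(r\theta+v)$. By Jensen's inequality for the logarithm, the mean of $f((I_p+ab')T)$ over that sphere is at most $f(T)$. Hence the Laplacian in $a$ at $a=0$ is nonpositive.

To compute this Laplacian, note that $(e_ib')^2=b_i\,e_ib'$. Therefore
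\[
I_p+te_ib'=\exp\big[\{t-b_it^2/2+O(t^3)\}\,e_ib'\big],
\]
and the Laplacian equals $\sum_{i,j,l}b_jb_l\,\mathcal L_{il}H_{ij}-b'Hb$. Summing over the columns $b$ of $T$, for which $\sum bb'=D$, we get
\begin{equation}
\sum_{i,j,l}D_{jl}\,\mathcal L_{il}H_{ij}\le\tr(HD).
\label{eq:pointwise}
\end{equation}

\emph{Step 2: integration by parts.}
Give $T$ the density
\[
\rho(T)\propto|\det T|^{-n}\exp(-\tr S/2)
\]
with respect to the Haar measure $|\det T|^{-p}dT$. Then $K=T^{-1}$ has Lebesgue density proportional to $|\det K|^{n-p}\exp(-\tr K'K/2)$. Thus $S=K'K$ is Wishart with $n$ degrees of freedom and identity scale, as required. Direct differentiation gives
\[
\mathcal L_{il}\log\rho=(S-nI_p)_{il},\qquad
\sum_l\mathcal L_{il}D_{jl}=\{(\tr D)I_p+D\}_{ij},
\]
and hence
\[
\frac1\rho\sum_l\mathcal L_{il}(D_{jl}\,\rho)=\{(1+\tr D)I_p-(n-1)D\}_{ij}.
\]
Each $\mathcal L_{il}$ generates left translations. Its application to a smooth function of compact support therefore has Haar integral zero.

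Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and equal to $0$ on $[2,\infty)$. Put $\chi_\epsilon(T)=\chi(\epsilon\log(\tr D+\tr S))$. This function has compact support in the group of invertible matrices. It also satisfies $|\mathcal L_{il}\chi_\epsilon|\le2\epsilon\sup|\chi'|$, because $\mathcal L_{il}(\tr D+\tr S)=2(D-S)_{il}$. Multiply (\ref{eq:pointwise}) by $\chi_\epsilon\rho$ and integrate by parts. The result is
\[
E\big[\chi_\epsilon\{(n-2)\tr(HD)-(1+\tr D)\tr H\}\big]
\le E\Big[\sum_{i,j,l}H_{ij}D_{jl}\,\mathcal L_{il}\chi_\epsilon\Big].
\]
By Lemma~\ref{lem:H}, $H$ is bounded, and by (\ref{eq:moments}), $E[\tr D]<\infty$. The right-hand side is thus $O(\epsilon)$. Letting $\epsilon\to0$ proves (\ref{eq:wishart}) by dominated convergence.
\end{proof}

For admissibility we use the method of Blyth (1951), with logarithmic cutoffs as in Brown and Hwang (1982). For $j\ge3$, let
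\[
h_j(\beta)=\min\Big\{1,\Big(2-\frac{\log|\beta|}{\log j}\Big)_+\Big\},\qquad \pi_j=Gh_j^2.
\]
Each $\pi_j$ is integrable, has compact support, and equals $G$ on $\{|\beta|\le j\}$. The first step of the following proof is a Cauchy--Schwarz bound of the type used by Eaton (1992).

\begin{lem}
\label{lem:blyth}
There are uniformly bounded nondecreasing functions $\kappa_j$ on $(0,\infty)$, with $\kappa_j\to0$ pointwise, such that
\[
\int|L\{\delta_G(x;D)-\delta_{\pi_j}(x;D)\}|^2\,m_{\pi_j}(x;D)\,dx\le\tr(LDL')\,\|D\|\,\kappa_j(\|D\|)
\]
for all positive definite $D$ and all matrices $L$ with $p$ columns.
\end{lem}

\begin{proof}
Let $\langle\cdot\rangle$ denote expectation over two independent draws $\beta,\tilde\beta$ from the posterior density $\N_p(x\mid\beta,D)G(\beta)/m(x;D)$. Write $h=h_j(\beta)$ and $\tilde h=h_j(\tilde\beta)$. Then
\[
m_{\pi_j}=m\langle h^2\rangle,\qquad
\delta_{\pi_j}-\delta_G=\frac{\langle(h^2-\tilde h^2)(\beta-\tilde\beta)\rangle}{2\langle h^2\rangle}.
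\]
Since $\langle(h+\tilde h)^2\rangle\le4\langle h^2\rangle$, the Cauchy--Schwarz inequality bounds the integrand in the lemma by
\[
m\,\big\langle(h-\tilde h)^2\,|L(\beta-\tilde\beta)|^2\big\rangle.
\]
Put $z=D^{-1/2}(x-\beta)$. By symmetry, at the cost of a factor $2$ we may restrict to the event $|D^{-1/2}(x-\tilde\beta)|\le|z|$. On this event,
\[
|\beta-\tilde\beta|\le2|z|\,\|D\|^{1/2},\qquad |L(\beta-\tilde\beta)|^2\le4|z|^2\tr(LDL').
\]
The integral in the lemma is therefore at most
\[
8\tr(LDL')\,E_z\big[|z|^2\Lambda_j(2|z|\,\|D\|^{1/2})\big],\qquad
\Lambda_j(t)=\int G(\beta)\sup_{|w|\le t}\{h_j(\beta+w)-h_j(\beta)\}^2d\beta.
\]

In polar coordinates with $q=|\beta|$, the measure $G(\beta)\,d\beta$ is a constant times $q\,dq\,d\theta$. If $q\ge2t$, the supremum is at most $\{2t/(q\log j)\}^2$, and it vanishes unless $2j/3\le q\le2j^2$. If $q<2t$, it is at most $1$, and it vanishes when $3t\le j$. Hence
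\[
\Lambda_j(t)\le Ct^2\Big(\frac1{\log j}+1\{3t>j\}\Big).
\]
The lemma follows with $\kappa_j(d)=C\,E_z[|z|^4(1/\log j+1\{6|z|\sqrt d>j\})]$.
\end{proof}

\subsection{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prp:form}]
With $\sigma=1$, the likelihood of $\beta$ is proportional to $\N_p(\bh\mid\beta,D)$. Differentiating $m$ shows that the posterior mean is $\delta_G(\bh;D)$. Given $A$ in (\ref{eq:prior}), the posterior mean is $(S+A^{-1}I_p)^{-1}X'Y$. The posterior density of $A$ is proportional to $\N_p(\bh\mid0,D+AI_p)$. This gives the first formula.

A Bayesian predictive density is the marginal density of $(Y,W)$ divided by that of $Y$, given the designs. Changing the uniform prior to $\pi$ multiplies these marginal densities by $m_\pi(\bh_+;D_+)$ and $m_\pi(\bh;D)$, respectively. This gives the second formula, for $G$ and also for each $\pi_j$.
\end{proof}

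\begin{proof}[Proof of Proposition~\ref{prp:risk}]
The prior $G$ and the laws of $D$ and $D_+$ are rotation invariant. The risks therefore depend on $\beta$ only through $r$, and we may average them over $\beta=r\theta$.

For part (i), fix $D$ and let $\bar E$ denote expectation over $\theta$ and $\bh$. By (\ref{eq:grad}),
\[
\tr(HD)=\bar E[(1+\sigma^2)\tr(D^2\nabla s)+|Ds|^2].
\]
By (\ref{eq:sure}) with $L=I_p$,
\begin{align*}
\bar E\big[|\delta_H-\beta|^2-|\bh-\beta|^2\big]
&=\bar E[2\sigma^2\tr(D^2\nabla s)+|Ds|^2]\\
&=\frac{2\sigma^2}{1+\sigma^2}\tr(HD)-\frac{\sigma^2-1}{\sigma^2+1}\,\bar E|Ds|^2.
\end{align*}
The subtracted term is nonnegative and vanishes when $\sigma=1$. Divide by $\sigma^2$ and average over $D$. The variable $\tr(HD)$ is integrable by Lemma~\ref{lem:H} and (\ref{eq:moments}).

Part (ii) follows by taking the expected logarithm of the ratio in Proposition~\ref{prp:form}. Both $\log m(\bh;D)$ and $\log m(\bh_+;D_+)$ are integrable by (\ref{eq:mbounds}) and (\ref{eq:moments}).
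\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Proposition~\ref{prp:risk} and Lemmas~\ref{lem:H} and~\ref{lem:wishart} give
\begin{equation}
R((\beta,\sigma),\delta_H)-R((\beta,\sigma),\bh)\le\frac{2\,E[(1+\tr D)\tr H]}{(1+\sigma^2)(n-2)}<0.
\label{eq:gain}
\end{equation}
With $\sigma=1$, the Bayes risk under the prior $\N_p(0,AI_p)$ is $E[\tr(S+A^{-1}I_p)^{-1}]$. As $A\to\infty$, it increases to $E[\tr D]=p/(n-p-1)$. This number is therefore the minimax risk in both models, and part (i) follows.

For part (ii), abbreviate $R((\beta,1),\delta)$ to $R(\beta,\delta)$. The Bayes rule for $\pi_j$ is $\delta_j=\delta_{\pi_j}(\bh;D)$. By Lemma~\ref{lem:blyth} with $L=I_p$,
\begin{align*}
\varepsilon_j&:=\int\{R(\beta,\delta_H)-R(\beta,\delta_j)\}\,\pi_j(\beta)\,d\beta\\
&=E\Big[\int|\delta_G-\delta_{\pi_j}|^2m_{\pi_j}\,dx\Big]\le E[(\tr D)^2\kappa_j(\|D\|)].
\end{align*}
When $n\ge p+4$, (\ref{eq:moments}) and dominated convergence give $\varepsilon_j\to0$.

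Suppose that $R(\beta,\delta)\le R(\beta,\delta_H)$ for all $\beta$, and let $\bar\delta=(\delta+\delta_H)/2$. Then
\[
R(\beta,\delta_H)-R(\beta,\bar\delta)\ge\tfrac14E_\beta|\delta-\delta_H|^2.
\]
Since $\delta_j$ is Bayes and $\pi_j=G$ on the unit ball,
\[
\frac14\int_{|\beta|\le1}E_\beta|\delta-\delta_H|^2\,G(\beta)\,d\beta\le\varepsilon_j\to0.
\]
All the distributions of $(X,Y)$, for all $\beta$ and $\sigma$, are equivalent to Lebesgue measure. Hence $\delta=\delta_H$ almost everywhere, and the two risks agree at every $(\beta,\sigma)$. This proves admissibility in both models.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intercept}]
An orthogonal transformation of the $n+1$ observations turns the centered data into a sample of size $n$ from the model of Section~\ref{sec:intro}. This sample, $\bar x$ and $\bar e$ are independent, and $\bar x\sim\N_p(0,I_p/(n+1))$. For an estimator $\delta$ based on the centered data,
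\[
E[(\bar Y-\bar x'\delta-\alpha)^2]=E[\{\bar e-\bar x'(\delta-\beta)\}^2]=\frac{\sigma^2\{1+R((\beta,\sigma),\delta)\}}{n+1}.
\]
The first claim now follows from Theorem~\ref{thm:est}.

An equivariant estimator has the form $\bar Y-\xi$, where $\xi$ is a function of $\bar x$ and the centered data. Its mean squared error is $\sigma^2/(n+1)+E[(\xi-\bar x'\beta)^2]$. It thus suffices to show that $\bar x'\delta_H$ is admissible for $\bar x'\beta$. The proof of part (ii) of Theorem~\ref{thm:est} applies with $L=\bar x'$, since $E[\bar x'D\bar x\mid D]=\tr D/(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pred}]
We use the matrix beta decomposition of a Wishart matrix (Olkin and Rubin (1964)). Stack $X$ and $Z$ into an $(n+k)\times p$ matrix $X_+$. The matrix $O=X_+D_+^{1/2}$ is uniformly distributed on the set of matrices with orthonormal columns and is independent of $D_+$. Let $O_1$ consist of its first $n$ rows, and put $B=O_1'O_1$. Almost surely $0\prec B\preceq I_p$ and $B\ne I_p$. The law of $B$ is invariant under orthogonal conjugation.

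Let $M=B^{-1/2}$. Then $D=D_+^{1/2}M^2D_+^{1/2}$ has the same eigenvalues as $MD_+M$, so $\varphi(D)=\varphi(MD_+M)$. We may replace $M$ by $M_Q=QMQ'$, with an independent uniform $Q$, without changing the joint law of $(M,D_+)$. Applying Lemma~\ref{lem:stretch} conditionally on $(M,D_+)$ gives
\[
E[\varphi(D)]=E[\varphi(M_QD_+M_Q)]<E[\varphi(D_+)].
\]
Dominance follows from Proposition~\ref{prp:risk}.

The risk of $\ph_U$ is the finite constant $\frac12E[\log\det(I_k+ZDZ')]$. The Bayes risk under the prior $\N_p(0,AI_p)$ is the same expression with $D$ replaced by $(S+A^{-1}I_p)^{-1}$. It increases to that constant as $A\to\infty$. Thus $\ph_U$ and $\ph_H$ are minimax, which completes part (i).

For part (ii), we express predictive risk as an integral of estimation risks, as in Brown, George and Xu (2008). Condition on $(X,Z)$ and put $D_t=(S+tZ'Z)^{-1}$ for $0\le t\le1$. For a function $\delta$ of $(x,D_t)$, let
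\[
\mathcal R_t(\beta,\delta)=E|Z\{\delta(x;D_t)-\beta\}|^2,\qquad x\sim\N_p(\beta,D_t).
\]
Since $dD_t/dt=-D_tZ'ZD_t$, formulas (\ref{eq:grad}) and (\ref{eq:sure}) with $\sigma=1$ give, for $\pi\in\{G,\pi_j\}$,
\[
\frac{d}{dt}\psi_\pi(\beta,D_t)=\tfrac12\{\tr(ZD_tZ')-\mathcal R_t(\beta,\delta_\pi)\}.
\]
Let $\ph_j$ be the Bayesian predictive density under $\pi_j$. By the ratio formula in the proof of Proposition~\ref{prp:form}, the conditional risk of $\ph_H$ minus that of $\ph_j$ equals
\[
\frac12\int_0^1\{\mathcal R_t(\beta,\delta_G)-\mathcal R_t(\beta,\delta_{\pi_j})\}\,dt.
\]
Integrate this against $\pi_j$ and apply Lemma~\ref{lem:blyth} with $L=Z$. We have $\|D_t\|\le\|D\|$ and $\int_0^1\tr(ZD_tZ')\,dt=\log\det(I_k+ZDZ')$. Averaging over $(X,Z)$ therefore gives
\[
\int\{R_{\KL}(\beta,\ph_H)-R_{\KL}(\beta,\ph_j)\}\,\pi_j(\beta)\,d\beta
\le\tfrac12E\big[\|D\|\,\kappa_j(\|D\|)\log\det(I_k+ZDZ')\big].
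\]
The log determinant is at most $4k(\|Z\|^2\|D\|)^{1/4}$, and $Z$ is independent of $D$. By (\ref{eq:moments}), $E[\|D\|^{5/4}]<\infty$ when $n\ge p+2$. Hence the right-hand side tends to zero.

Suppose that $R_{\KL}(\beta,\ph)\le R_{\KL}(\beta,\ph_H)$ for all $\beta$, and let $\bar p=(\ph+\ph_H)/2$. If $\ph$ and $\ph_H$ differ on a set of positive measure, strict convexity of $-\log$ gives $R_{\KL}(\beta,\bar p)<R_{\KL}(\beta,\ph_H)$ for every $\beta$. Since $\ph_j$ minimizes the Bayes risk under $\pi_j$ (Aitchison (1975)), the left-hand side of the last display is then at least
\[
\int_{|\beta|\le1}\{R_{\KL}(\beta,\ph_H)-R_{\KL}(\beta,\bar p)\}\,G(\beta)\,d\beta>0
\]
for every $j$. This is a contradiction, so $\ph=\ph_H$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:origin}]
At $\beta=0$, Lemma~\ref{lem:H} gives $\tr H=-(p-2)$. Also $E[1+\tr D]=(n-1)/(n-p-1)$. By (\ref{eq:gain}),
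\[
R((0,1),\delta_H)\le\frac1{n-p-1}\Big\{p-\frac{(p-2)(n-1)}{n-2}\Big\}=\frac{2n-p-2}{(n-2)(n-p-1)}.
\]
Dividing by $p/(n-p-1)$ gives the first inequality. The second holds because $p>2$.
\end{proof}

\end{document}
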